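# Exact results for the quenching of the Hofstadter butterfly by screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartree equations of a two-dimensional electron gas in a perpendicular magnetic field and a square cosine superlattice are analyzed rigorously, with all Landau levels retained and with irrational flux allowed. At zero temperature a partly filled Landau level screens the modulation completely up to an explicit amplitude $V_c$, which is set by the outer edge of the Hofstadter butterfly. Beyond $V_c$ the Landau band reopens more slowly than any power of $\delta=V_0/V_c-1$. Its width is $\exp\{-[\mathrm{const}+o(1)]/\delta\}$, and we determine the constant. It is positive at rational flux and zero at irrational flux. Below $V_c$ the butterfly reappears at low temperature $T$, in an explicitly distorted form and with a width proportional to $T$.

## I. Introduction

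A lateral superlattice broadens each Landau level of a two-dimensional electron gas (2DEG) into a band with an intricate internal structure. For independent electrons and weak modulation this structure is governed by Harper's equation, whose spectrum as a function of the flux is Hofstadter's butterfly [1]. Its larger gaps have been observed in GaAs heterostructures and in graphene [2].

Gudmundsson and Gerhardts [3] included the Coulomb interaction in the Hartree approximation. They solved the equations numerically, with one or two Landau levels and with 2, 3, 4 or 6 flux quanta per cell. The bandwidth was found to depend strongly on the filling. Near half filling the butterfly could be quenched, and minibands showed up in the thermodynamic density of states only for short periods and strong modulation. They left open how these findings extend to other fluxes, and whether the self-similar structure survives.

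For unidirectional modulation, the flattening of a Landau band to a width of order $T$ is known from numerical Hartree calculations [4,5]. Within Thomas–Fermi theory, Siddiki and Gerhardts [6] estimated the amplitude at which this regime ends and found a steep rise of the screened potential beyond it. That local approximation contains no minibands. Later studies of interacting Hofstadter systems have mostly been numerical and tied to rational flux [7]. Rigorous mean-field work on Landau levels has addressed other questions, such as the semiclassical limit and the Hall conductivity [8].

Here we treat the model of Ref. [3] analytically, without truncating the Landau levels and at any strength of the Coulomb interaction. We obtain the exact quenching threshold, the singularity of the bandwidth at the threshold, and the low-temperature spectrum in the whole region below it.

## II. Model

We consider spinless electrons in a medium with dielectric constant $\kappa$, with a neutralizing background, in the potential
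$$V(\vec r)=V_0[\cos(2\pi x/L)+\cos(2\pi y/L)],\qquad V_0>0 .\tag{1}$$
The inverse flux per cell, $\alpha=\Phi_0/\Phi=2\pi l^2/L^2$, is a positive real number, and $l$ is the magnetic length. The filling factor is $n+\nu$, with integer $n\ge0$ and $0<\nu<1$. We write $\tilde\nu=\min(\nu,1-\nu)$.

We set $\hbar\omega_c=k_B=1$ and measure energies from level $n$. Then $H_0=\sum_{j\ge0}(j-n)P_j$, where $P_j$ projects on level $j$. We put $P=P_n$, $P_-=\sum_{j<n}P_j$ and $P_+=\sum_{j>n}P_j$. The letters $C,c$ denote positive constants that may depend on the fixed parameters, but not on the variable that is taken to a limit.

For $\vec G=2\pi m/L$ with $m\in\mathbb Z^2$, the plane wave $e^{i\vec G\cdot\vec r}$ is the product of a cyclotron factor and a unitary guiding-center factor $U_m$. These satisfy
$$U_mU_{m'}=e^{i\pi\alpha(m_1m_2'-m_2m_1')}U_{m+m'},\qquad Pe^{i\vec G\cdot\vec r}P=F_mU_m ,\tag{2}$$
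where $F_m=L_n(\pi\alpha|m|^2)e^{-\pi\alpha|m|^2/2}$ and $L_n$ is a Laguerre polynomial. We assume that no $F_m$ vanishes. This is automatic for $n=0$. It is also automatic for rational $\alpha$, since $\pi$ is transcendental. Otherwise it excludes only countably many fluxes. We then have
$$c\le |F_m|e^{\pi\alpha|m|^2/2}\le C(1+|m|)^{2n},\qquad \sum_{|m|>R}|F_m|\le Ce^{-\pi\alpha R^2/4}.\tag{3}$$

In place of a Bloch basis we use the trace formalism [9]. The $U_m$ generate a von Neumann algebra $\mathcal M$ with the faithful trace $\tau(U_m)=\delta_{m0}$. An element $a$ has Fourier coefficients $a_m=\tau(U_m^*a)$, and $\sum|a_m|^2=\tau(a^*a)$. We call $a$ a polynomial of radius $R$ if $a_m=0$ for $|m|>R$. The substitution $U_m\to e^{ik\cdot m}U_m$ defines an automorphism $a\to a^k$.

Harper's operator and its norm are
$$h=\sum_{|m|=1}U_m,\qquad E=\|h\| .$$
The set $\operatorname{spec}h$ is the section of the butterfly at $\alpha$. It is symmetric because $h^{(\pi,\pi)}=-h$. In any other unitary representation of the $U_m$ one has $\|h\|\le E$.

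Lattice-periodic operators are matrices in the Landau index with entries in $\mathcal M$. Their trace per flux quantum, Tr, is the sum of $\tau$ over the diagonal entries. We identify $\mathcal M$ with the block of level $n$. A *state* is a periodic operator $0\le\gamma\le1$ with $\operatorname{Tr}\gamma=n+\nu$ and finite excess kinetic energy
$$K(\gamma)=\operatorname{Tr}H_0(\gamma-P_-)\ \ge\ \operatorname{Tr}P_+\gamma+\operatorname{Tr}P_-(1-\gamma).\tag{4}$$
The total potential $\phi(\gamma)=V+V_H$ has mean zero and Fourier coefficients
$$\phi_m(\gamma)=V_m+\frac{u}{|m|}\operatorname{Tr}\big(\gamma e^{-i\vec G\cdot\vec r}\big),\qquad u=\frac{e^2}{\kappa\alpha L}.\tag{5}$$

For real periodic potentials of mean zero we use the norm $\|\psi\|_u^2=\sum_m|m||\psi_m|^2/u$. It controls the $L^2$ norm over a cell, so the standard relative bound for locally square-integrable potentials [10] gives
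$$\|\psi(H_0+n+1)^{-1}\|\le C\|\psi\|_u,\qquad \pm\psi\le C\|\psi\|_u(H_0+n+1).\tag{6}$$
In particular, $\|\phi(\gamma)\|_u$ is finite for every state. From (5),
$$\operatorname{Tr}\psi(\gamma'-\gamma)=\langle\psi,\phi(\gamma')-\phi(\gamma)\rangle_u .\tag{7}$$

A state solves the Hartree equations if $\gamma=[1+e^{(H-\mu)/T}]^{-1}$ for some $\mu$, where $H=H_0+\phi(\gamma)$. At $T=0$ the condition is $1_{H<\mu}\le\gamma\le1_{H\le\mu}$. The Hartree energy per flux quantum is $\operatorname{Tr}H_0P_--V_0^2/2u+\mathcal E$, with
$$\mathcal E(\gamma)=K(\gamma)+\tfrac12\|\phi(\gamma)\|_u^2 .\tag{8}$$

The entropy is $S(\gamma)=\operatorname{Tr}s(\gamma)$, with $s(t)=-t\ln t-(1-t)\ln(1-t)$. It does not decrease when the off-diagonal Landau blocks are dropped. We apply $s(t)\le at+e^{-a}$, with $a=|j-n|/2T$, to the electrons in each level $j>n$ and to the holes in each level $j<n$. With $b=P\gamma P$ this gives
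$$TS(\gamma)\le TS(b)+\tfrac12K(\gamma)+\frac{2T}{e^{1/2T}-1}.\tag{9}$$

The problem is convex, as it is without a magnetic field [11]. By (7),
$$\mathcal E(\gamma')-\mathcal E(\gamma)=\operatorname{Tr}H(\gamma'-\gamma)+\tfrac12\|\phi(\gamma')-\phi(\gamma)\|_u^2 .$$
Since $S$ is concave, the solutions are exactly the minimizers of $\mathcal E-TS$, and they all have the same potential $\phi$.

A minimizer exists. By (9), $K$ is bounded along a minimizing sequence, so the weight in levels above $J$ is $O(1/J)$. Hence $\operatorname{Tr}\gamma$ and each $\phi_m$ pass to a weak limit. Both $\|\phi\|_u^2$ and $K-TS$ are lower semicontinuous; for $T>0$ the latter is $T$ times a relative entropy, up to a constant.

We next relate the full problem to level $n$. Define
$$b_*=\nu-\lambda h,\qquad \lambda=\frac{V_0}{2uF_{(1,0)}} .\tag{10}$$
Filled levels have uniform density. Therefore, for self-adjoint $b'\in\mathcal M$,
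$$\phi_m(P_-+b')=\frac{uF_m}{|m|}(b'-b_*)_m,\qquad \|\phi(P_-+b')\|_u=N(b'-b_*),\tag{11}$$
where $N(a)^2=\sum_{m\ne0}uF_m^2|a_m|^2/|m|$. Three estimates will be used.

First, every state with $K\le1$ satisfies
$$|\tau(b)-\nu|\le K,\qquad N(b-b_*)\le\|\phi(\gamma)\|_u+C\sqrt K .\tag{12}$$
The first bound follows from (4). For the second, let $Q=\gamma-P_--b$. Its nonzero blocks are blocks of $P_+\gamma$, of $-P_-(1-\gamma)$, or of their adjoints. Since $0\le\gamma\le1$, Eq. (4) gives $\operatorname{Tr}Q^2\le2K$.

In $\operatorname{Tr}\psi Q$ the block $P_+\gamma P_+$ contributes at most $C\|\psi\|_uK$, by (6). In the remaining terms $\psi$ stands next to the projection $1-P_+$, whose trace is $n+1$. By (6) and the Schwarz inequality they contribute at most $C\|\psi\|_u\sqrt K$. Equation (7) now gives $\|\phi(\gamma)-\phi(P_-+b)\|_u\le C\sqrt K$, which proves (12).

Second, let $\Sigma=\operatorname{spec}H\cap(-\frac12,\frac12)$ be the Landau band, $W$ its diameter, and $A=P\phi P=\sum F_m\phi_mU_m$. For small $\|\phi\|_u$ the Hausdorff distance obeys
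$$\operatorname{dist}(\Sigma,\operatorname{spec}A)\le C\|\phi\|_u^2 .\tag{13}$$
To see this, let $G(z)$ be the resolvent of the compression of $H$ to the range of $1-P$. By (6) it is bounded uniformly for $|z|\le\frac12$. The operator $H-z$ is invertible exactly when $A-z-P\phi G(z)\phi P$ is, and the last term is $O(\|\phi\|_u^2)$. Conversely, if $\xi$ is an approximate eigenvector of $A$ at $z$, then $\xi-G(z)\phi\xi$ is one of $H$, with an additional error $O(\|\phi\|_u^2)$.

Third, a solution $\gamma$ minimizes $\operatorname{Tr}(H-\mu)\gamma'-TS(\gamma')$ without a constraint on $\operatorname{Tr}\gamma'$. We compare it with $\gamma'=P_-+b'$ and use (7) and (11). For every $0\le b'\le1$ in $\mathcal M$ this yields
$$K+\|\phi\|_u^2\le\tau[(A-\mu)(b'-b_*)]+T[S(\gamma)-S(b')].\tag{14}$$

## III. Results

The results involve the amplitude
$$V_c=\frac{2e^2}{\kappa\alpha L}\,\frac{|L_n(\pi\alpha)|\,e^{-\pi\alpha/2}}{E}\,\min(\nu,1-\nu)\tag{15}$$
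and the curvature $\Gamma$ of the outermost Harper band, which we now define.

For $\alpha=p/q$ in lowest terms, represent $U_{(1,0)}$ and $U_{(0,1)}$ by the $q\times q$ shift and clock matrices. Then $h^k$ becomes the Bloch matrix, and Chambers' relation [12] states that
$$\det(z-h^k)=\Delta(z)-2\cos qk_1-2\cos qk_2 ,\tag{16}$$
with a monic polynomial $\Delta$ independent of $k$. The number $E$ is the largest root of $\Delta=4$. It is simple by the Perron–Frobenius theorem applied at $k=0$. We set
$$\Gamma=\begin{cases}q^2/\Delta'(E),&\alpha=p/q,\\ 0,&\alpha\ \text{irrational.}\end{cases}\tag{17}$$
Let $j_{01}\approx2.405$ be the first zero of the Bessel function $J_0$.

**(A) Threshold.** *At $T=0$ the self-consistent potential vanishes identically if and only if $V_0\le V_c$. In that case $\gamma=P_-+\nu-\lambda h$.*

**(B) Reopening of the band.** *Let $T=0$ and $V_0=(1+\delta)V_c$. For small $\delta>0$,*
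$$0<W\le e^{-c\ln^2\delta},\tag{18}$$
*and*
$$\lim_{\delta\to0+}\delta\ln W=-\frac{4\pi j_{01}^2\,\alpha\,\Gamma}{E}.\tag{19}$$
*Both statements also hold with the ground-state value of $\mathcal E$ in place of $W$.*

**(C) Low-temperature spectrum.** *Let $V_0<V_c$ and $g(t)=\ln[(1-t)/t]$. As $T\to0$,*
$$\operatorname{dist}\Big(\frac{\Sigma-\mu}{T},\ g(\nu-\lambda\operatorname{spec}h)\Big)+\Big|\frac\mu T+\tau\big(g(\nu-\lambda h)\big)\Big|\le Ce^{-c\sqrt{\ln(1/T)}} .\tag{20}$$

For 1, 2, 3 and 4 flux quanta per cell, $\Delta(z)$ is $z$, $z^2-4$, $z^3-6z$ and $z^4-8z^2+4$. The limit (19) is then $-\pi j_{01}^2$ times $1$, $\frac12$, $2-\sqrt3$ and $\frac18$, respectively.

### The threshold

The condition $V_0\le V_c$ is the same as $|\lambda|E\le\tilde\nu$, that is, $0\le b_*\le1$. If it holds, $P_-+b_*$ is a state with $\mathcal E=0$. It is therefore a minimizer, and $\phi=0$.

Conversely, if $\phi=0$ then $H=H_0$, and the Hartree equations force $\gamma=P_-+b$ with $0\le b\le1$ and $\tau(b)=\nu$. By (11), $b=b_*$. This proves (A). In the quenched regime the butterfly is thus found in the occupation numbers, which form the set $\nu-\lambda\operatorname{spec}h$.

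Equation (15) can be compared with the numerical findings of Ref. [3], where $n=0$ and $\kappa=12.4$. For six flux quanta, $E=(5+\sqrt{21})^{1/2}$. With $L=200$ nm and $V_0=0.5$ meV, the band collapses between 1.7 and 4.3 electrons per cell, consistent with the collapse reported around three.

For $L=50$ nm and half filling, $V_c$ is 0.75, 1.5, 2.2 and 3.5 meV for 2, 3, 4 and 6 flux quanta. Only the last value is close to the amplitude of 4 meV used there. This is also the one case in which no minibands were resolved in the density of states.

### The bandwidth above the threshold

For $\delta>0$ the operator $b_*$ violates the Pauli principle. We measure the violation by
$$d(\delta)=\min\{N(b'-b_*):\ 0\le b'\le1,\ \tau(b')=\nu\}>0 .$$
The operator $b_c=\nu-\lambda h/(1+\delta)$ is admissible in this minimum, and $\|b_c-b_*\|=\tilde\nu\delta$. Hence $d\le C\delta$.

Trial states $P_-+b'$ give $\mathcal E\le d^2/2$. Conversely, by (12) the block $b$ of the ground state can be made admissible by rescaling $b$ or $1-b$, at a cost $O(K)$ in norm. The second bound in (12) then gives $d\le C\sqrt{\mathcal E}$. Thus
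$$c\,d^2\le\mathcal E\le\tfrac12d^2,\qquad\|\phi\|_u\le d .\tag{21}$$

Putting $b'=b_c$ in (14) gives $\mathcal E\le\tilde\nu\delta\|A\|$. Since $\tau(A)=0$, the diameter of $\operatorname{spec}A$ is at least $\|A\|$. By (13), for small $\delta$,
$$W\ge\frac{\mathcal E}{\tilde\nu\delta}-C\mathcal E\ge c\,d(\delta)^2 .\tag{22}$$

For an upper bound, take a small $\delta'>\delta$. Let $b_*'$ be the corresponding operator (10), and let $b_1$ attain $d'=d(\delta')$. With $t=(\delta'-\delta)/(1+\delta')$ we have $b_*=(1-t)b_*'+t\nu$. In particular $d\le d'$.

For $m\ne0$, choose $a=\frac12(\zeta U_m+\bar\zeta U_m^*)$ with $|\zeta|=1$ such that $\tau(Aa)=-|A_m|$. The operator $b'=(1-t)b_1+t(\nu+\tilde\nu a)$ is admissible, and (14) gives
$$t\tilde\nu|A_m|\le(1-t)\,\tau[A(b_1-b_*')]\le\|\phi\|_u\,d'\le d'^2 .$$
We use this bound for $|m|^2\le(4/\pi\alpha)\ln(1/d')$. For larger $m$ we use $|A_m|\le C|F_m|d'$ and (3). Summing over $m$ and applying (13), we obtain
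$$W\le\frac{C\,d'^2\ln(1/d')}{\delta'-\delta}.\tag{23}$$

By (21)–(23) it suffices to prove (18) and (19) with $d^2$ in place of $W$. For (18) one takes $\delta'=2\delta$. For (19) one takes $\delta'=(1+\eta)\delta$ and lets $\eta\to0$ after $\delta\to0$.

The mechanism is as follows. The Pauli principle can be restored by adding high harmonics to $b_*$, and these carry very little charge because $F_m$ is Gaussian. We must find how high they have to be. Define
$$\beta(R)=\max\{\tau(\Lambda h):\ \Lambda=\Lambda^*\ \text{a polynomial of radius }R,\ \tau|\Lambda|=1\},$$
and let $\beta_+(R)\le\beta(R)$ be the same maximum restricted to $\Lambda\ge0$. The next subsection proves that
$$E-\beta(R)\ge e^{-CR}\qquad(R\ge1),\tag{24}$$
$$\lim_{R\to\infty}R^2[E-\beta(R)]=\lim_{R\to\infty}R^2[E-\beta_+(R)]=4j_{01}^2\Gamma .\tag{25}$$

Granting these, we complete the proof of (B). The symmetries $b'\to1-b'$ and $b'\to b'^{(\pi,\pi)}$ allow us to assume $\nu\le\frac12$ and $\lambda>0$. Then $b_*=\nu[1-(1+\delta)h/E]$.

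Suppose first that $(1+\delta)\beta(R)\le E$. On self-adjoint polynomials of radius $R$, the functional $\Lambda\to(1+\delta)\tau(\Lambda h)/E$ is then bounded by $\tau|\Lambda|$. By the Hahn–Banach theorem and the duality between $L^1(\mathcal M,\tau)$ and $\mathcal M$, it equals $\tau(\Lambda y)$ for some $y=y^*\in\mathcal M$ with $\|y\|\le1$. The operator $b'=\nu(1-y)$ is admissible and has the same coefficients as $b_*$ for $|m|\le R$. By (3) and Parseval's identity,
$$d\le CR^{2n}e^{-\pi\alpha R^2/2}.$$
By (24) we may take $R=c\ln(1/\delta)$, which gives (18). If $\Gamma>0$, then by (25) we may take $R^2=(4j_{01}^2\Gamma/E-\eta)/\delta$ for any small $\eta>0$ and all sufficiently small $\delta$. This gives the upper bound in (19). For $\Gamma=0$ that bound is trivial.

For the lower bound, take $R^2=(4j_{01}^2\Gamma/E+\eta)/\delta$, and let $\Lambda\ge0$ attain $\beta_+(R)$. By (25), $\tau(\Lambda b_*)\le-c_\eta\delta$ for small $\delta$. On the other hand, $\tau(\Lambda b')\ge0$ for every admissible $b'$. Since $|\Lambda_m|\le1$ and $\tau(b'-b_*)=0$, the Schwarz inequality gives
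$$c_\eta\delta\le d\,\Big(\sum_{0<|m|\le R}\frac{|m|}{uF_m^2}\Big)^{1/2}\le C\,d\,R^{3/2}e^{\pi\alpha R^2/2}.$$
Letting $\delta\to0$ and then $\eta\to0$ completes the proof of (19).

### The edge of the butterfly

It remains to prove (24) and (25), which concern Harper's operator alone. Let $\Lambda$ attain $\beta(R)$, and let $\Lambda_\pm$ be its positive and negative parts. Then
$$E-\beta(R)=a_++a_-,\qquad a_\pm=\tau[\Lambda_\pm(E\mp h)]\ge0 .\tag{26}$$

*Proof of (24).* The Schwarz inequality gives $\tau|(E\mp h)\Lambda_\pm|\le(2Ea_\pm)^{1/2}$. Hence every Fourier coefficient of $(E^2-h^2)\Lambda$ is at most $\epsilon=C[E-\beta(R)]^{1/2}$ in modulus.

Exactly one of the 16 monomials of $h^2$ raises $m_1$ by two, and $E^2\le16$. Let $M_r=\max_{m_1\ge r}|\Lambda_m|$. Reading off the coefficient at $m+(2,0)$, we find $M_r\le\epsilon+31M_{r+1}$. Since $M_r=0$ for $r>R$, all coefficients satisfy $|\Lambda_m|\le32^{2R+1}\epsilon$. But $1=\tau|\Lambda|\le\sum|\Lambda_m|$, and (24) follows.

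*Trial operators.* Take a representation of the $U_m$ containing a unit vector $\xi_0$ with $h\xi_0=E\xi_0$. For any two vectors $\xi_1,\xi_2$, set
$$\xi(k)=\xi_0+k_1\xi_1+k_2\xi_2,\qquad \Theta(k)=\langle\xi(k),(E-h^k)\xi(k)\rangle\ge0 .$$
We claim that
$$\limsup_{R\to\infty}R^2[E-\beta_+(R)]\le j_{01}^2\,\nabla^2\Theta(0).\tag{27}$$

Let the probability density $f$ be the squared modulus of the Fourier transform of a smooth radial function supported in the disc of radius $\frac12$. Then $\hat f$ vanishes outside the unit disc. The moment $\int|x|^2f$ can be brought arbitrarily close to $4j_{01}^2$, the lowest Dirichlet eigenvalue of the smaller disc.

The functional
$$\ell(a)=\int d^2x\,f(x)\,\langle\xi(x/R),a^{x/R}\xi(x/R)\rangle$$
is positive. It vanishes on $U_m$ for $|m|>R$, because the integrand is then $f(x)e^{ix\cdot m/R}$ times a polynomial in $x$. Hence $\ell(a)=\tau(\Lambda'a)$ for a positive polynomial $\Lambda'$ of radius $R$. Both $\Theta$ and its gradient vanish at $0$, so Taylor expansion gives
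$$\ell(1)=1+O(R^{-2}),\qquad \ell(E-h)=\frac{\nabla^2\Theta(0)}{4R^2}\int|x|^2f+O(R^{-3}).$$
This proves (27).

*Rational flux.* By (16), the top eigenvalue $\varepsilon(k)$ of the Bloch matrix satisfies
$$E-\varepsilon(k)=\Gamma|k|^2+O(|k|^4),$$
and $E-\varepsilon(k)\ge c|k|^2$ on the zone $\mathcal Z=[-\pi/q,\pi/q]^2$. Let $\xi(k)$ be the linear Taylor polynomial of the normalized top eigenvector. Then $\nabla^2\Theta(0)=4\Gamma$, and (27) gives the upper bound in (25).

For the lower bound we use a theorem of Ehm, Gneiting and Richards [13]: *a probability density on $\mathbb R^2$ whose characteristic function vanishes outside the unit disc has $\int|x|^2f\ge4j_{01}^2$.*

Let $\rho(k)=q^{-1}\operatorname{tr}\Lambda_+^k\ge0$. This function has period $2\pi/q$ in each variable, and its average over $\mathcal Z$ is $\tau(\Lambda_+)$. We take the matrix trace, at each $k$, of the identity
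$$\Lambda(E+h)=2E\Lambda_+-\Lambda_+(E-h)-\Lambda_-(E+h).$$
The last two products have nonnegative traces, with normalized averages $a_\pm=O(R^{-2})$. Thus $\rho$ differs by $O(R^{-2})$ in $L^1$ from a trigonometric polynomial with frequencies $|m|\le R+1$.

Let $\sigma_R$ be the image of the measure $\rho\,d^2k/|\mathcal Z|$ on $\mathcal Z$ under $k\to Rk$. Then
$$R^2a_+\ge\int R^2[E-\varepsilon(x/R)]\,d\sigma_R(x).$$
The second moments of the $\sigma_R$ are therefore bounded. Every sequence $R\to\infty$ thus has a subsequence along which $\sigma_R$ converges weakly to a measure $\sigma$ of mass $\lim\tau(\Lambda_+)$.

Any point outside the closed unit disc is a limit of points $m/R$ with $m\in q\mathbb Z^2$ and $|m|>R+1$. At these points $\hat\sigma_R=O(R^{-2})$. Hence $\hat\sigma$ vanishes outside the disc, and in particular $\sigma$ has a density. Fatou's lemma and the quoted theorem give
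$$\liminf R^2a_+\ge\Gamma\int|x|^2d\sigma\ge4j_{01}^2\Gamma\lim\tau(\Lambda_+).$$
The same argument, applied to $-\Lambda^{(\pi,\pi)}$, bounds $a_-$ in terms of $\tau(\Lambda_-)$. Adding the two bounds and using (26) proves (25).

*Irrational flux.* We show that the right side of (27) can be made arbitrarily small. The idea is to put the phase twist where the wave function has no weight, as in Leggett's bound on the superfluid fraction [14]. The corresponding loss of band curvature has been studied numerically [15].

We use a theorem of Jitomirskaya [16]: *for irrational $\alpha$ and every phase $\vartheta$, the operator $v_r\to v_{r+1}+v_{r-1}+2\cos(2\pi\alpha r+\vartheta)v_r$ has no eigenvectors in $\ell^2(\mathbb Z)$.*

Since $E\in\operatorname{spec}h$, the $C^*$-algebra generated by the $U_m$ has a normalized positive functional taking the value $E$ on $h$. Its GNS representation supplies $\xi_0$. Write $U=U_{(1,0)}$ and $U_{(0,1)}=e^{ix}$. Then $U^*\chi(x)U=\chi(x+\theta)$ for periodic functions $\chi$, where $|\theta|=2\pi\alpha$.

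We first show that the spectral measure of $e^{ix}$ in $\xi_0$ is singular. The absolutely continuous subspace of $e^{ix}$ is invariant under all $U_m$. The component $\xi$ of $\xi_0$ in this subspace therefore satisfies $h\xi=E\xi$. Let $v(x)^2$, with $v\ge0$, be its spectral density. The spectral density of $U\xi$ is $v(x-\theta)^2$, so
$$|\langle\xi,U\xi\rangle|\le\int v(x)v(x-\theta)\,dx .$$
It follows that
$$E\int v^2dx\le\int v(x)\,[v(x+\theta)+v(x-\theta)+2\cos x\;v(x)]\,dx .$$
The operator in brackets represents $h$ on $L^2$ of the circle, so its norm is at most $E$. Hence $v$ solves its eigenvalue equation at $E$. The Fourier coefficients of $v$ then solve the eigenvalue equation in the quoted theorem with $\vartheta=0$. Thus $v=0$.

Now take $\xi_1=i\chi(x)\xi_0$, with $\chi$ a real trigonometric polynomial, and set $w(x)=1+\chi(x)-\chi(x+\theta)$. Since $\xi(k_1,0)=e^{ik_1\chi}\xi_0+O(k_1^2)$ and $(E-h)\xi_0=0$,
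$$\Theta(k_1,0)=2\operatorname{Re}\langle\xi_0,U(1-e^{ik_1w})\xi_0\rangle+O(k_1^3).$$
Therefore $\partial_1^2\Theta(0)\le2\|w^2\xi_0\|$.

For irrational $\alpha$, every real trigonometric polynomial of mean one arises as such a $w$. Because the spectral measure is singular, some compact set of positive Lebesgue measure carries no spectral weight. Approximating its normalized indicator by bounded continuous functions, and these by trigonometric polynomials, makes $\|w^2\xi_0\|$ arbitrarily small.

The derivative $\partial_2^2\Theta(0)$ does not involve $\xi_1$. It is made small in the same way, by choosing $\xi_2$ with the two generators interchanged. This proves (25), and with it (B).

### Finite temperature

Let $V_0<V_c$, so that the spectrum of $b_*$ lies strictly inside $(0,1)$. Put
$$X=(A-\mu)/T,\qquad X_*=g(b_*).$$
Since $g=s'$ is analytic on $(0,1)$, the operator $X_*$ is approximated exponentially fast by polynomials in $h$. Hence $|X_{*m}|\le Ce^{-c|m|}$.

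Equation (14) with $b'=b_*$, together with (9), shows that $K\le CT$. Thus (12) applies for small $T$. By concavity, $S(b)-S(b_*)\le\tau[X_*(b-b_*)]$. We split the Fourier sum on the right into $m=0$, $0<|m|\le R$ and $|m|>R$. By (3) and (12),
$$S(b)-S(b_*)\le CK+Ce^{\pi\alpha R^2/2}\big(\|\phi\|_u+\sqrt K\big)+Ce^{-cR}.$$

Choose $e^{\pi\alpha R^2}=T^{-1/2}$ and write $\eta=e^{-cR}$, which has the form $e^{-c'\sqrt{\ln(1/T)}}$. Using (9) and Young's inequality, we get for small $T$
$$T[S(\gamma)-S(b_*)]\le\tfrac34\big(K+\|\phi\|_u^2\big)+CT\eta .$$
Combining this with (14) at $b'=b_*$ yields
$$K+\|\phi\|_u^2\le T[S(\gamma)-S(b_*)]\le CT\eta .\tag{28}$$

Next insert $b'=b_*-\sqrt\eta\,a$ in (14), where $a=a^*$ and $\|a\|\le1$. We have $S(b')=S(b_*)-\sqrt\eta\,\tau(X_*a)+O(\eta)$. With (28) this gives $\tau[(X-X_*)a]\le C\sqrt\eta$. Every Fourier coefficient of $X-X_*$ is therefore $O(\sqrt\eta)$.

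We use this bound for $|m|^2\le(4/\pi\alpha)\ln(1/T)$. By (3), the remaining coefficients of $X$ sum to at most $C\|\phi\|_u$. Those of $X_*$ sum to at most $Ce^{-c\sqrt{\ln(1/T)}}$. Hence
$$\|X-X_*\|\le Ce^{-c\sqrt{\ln(1/T)}}.$$
Statement (C) now follows from (13), (28) and $\tau(X)=-\mu/T$.

Since $g$ is monotone, every gap of Harper's spectrum reappears at sufficiently low temperature, with a width proportional to $T$. With $r=|\lambda|E$, the bandwidth depends on the filling according to
$$\lim_{T\to0}\frac WT=\ln\frac{(\nu+r)(1-\nu+r)}{(\nu-r)(1-\nu-r)},\qquad r<\nu<1-r .\tag{29}$$

In the same window, (20) determines the thermodynamic density of states $D_T=(2\pi)^{-1}\partial\nu/\partial\mu$. After averaging over any fixed interval of fillings,
$$\frac1{2\pi TD_T}\to\tau\Big[\frac1{b_*(1-b_*)}\Big].\tag{30}$$
The reciprocal of the right side is a harmonic mean of positive concave functions of $\nu$. It is therefore concave, and it is symmetric about $\nu=\frac12$. The limiting $D_T$ has a single peak, although the gaps are present in the spectrum.

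## IV. Summary

In the Hartree model with all Landau levels, the quenching of the butterfly is a sharp zero-temperature transition at the amplitude (15). The transition is of infinite order, in contrast to the steep onset found in Thomas–Fermi theory [6]. Its singularity (19) depends on the arithmetic of the flux, and the coefficient is discontinuous at every rational value. The limit is taken at fixed flux and is not claimed to be uniform in it.

Below the threshold the butterfly resides in the occupation numbers, and temperature transfers it back to the energies. The relation $\epsilon-\mu=T\ln[(1-f)/f]$ between energies and occupations $f$ of an interaction-induced flat band is known from the theory of fermion condensation [17]. Here its limiting form has been proved, with the occupations given explicitly by Harper's spectrum.

This answers the question of self-similarity raised in Ref. [3] for all $V_0<V_c$ in the limit $T\to0$: the rescaled spectrum is an analytic image of the Hofstadter spectrum. Our estimates do not resolve arbitrarily fine structure at a fixed $T>0$, and they do not describe the band far above $V_c$. Exchange, correlation and disorder lie outside the model.
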